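\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{A Martin representation for positive $p$-harmonic functions in a layer}}
\author{Claude}
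\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the positive solutions of the $p$-Laplace equation
$$\Delta_p u\triangleq\dive(|\nabla u|^{p-2}\nabla u)=0$$
that vanish on the boundary of a layer $\R^k\times\omega\subset\R^n$, where $1<p<\infty$, $k\geq2$, and $\omega$ is a smooth bounded domain. No growth or symmetry is assumed. Every such solution has a trace at infinity, and the trace is an order isomorphism onto the nonzero finite positive measures on $\Sph^{k-1}$. A certain power $u^q$ of the solution is comparable to the Laplace transform of its trace, up to a fixed profile on $\omega$. For a slab, $q=2p(p-1)/(p+2)$. This extends the Martin representation of Brawn and Aikawa from $p=2$ to all $p$. We also determine the minimal positive solutions and obtain a sharp Phragm\'en--Lindel\"of theorem.
\end{abstract}

\section{Introduction}
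Let $1<p<\infty$ and $2\leq k<n$, and let $\omega\subset\R^{n-k}$ be a bounded domain with $C^\infty$ boundary. Consider the \emph{layer} $\Omega\triangleq\R^k\times\omega$, with points $z=(x,y)$, and the cone
$$\cP\triangleq\{u\in C(\bar\Omega)\cap W^{1,p}_\loc(\Omega):\ \Delta_pu=0 \text{ and } u>0\text{ in }\Omega,\ u=0\text{ on }\partial\Omega\}.$$
The model case is the slab $\R^{n-1}\times(0,1)$, $n\geq3$. We write $\Sph$ for the unit sphere of $\R^k$.

For $p=2$ the cone $\cP$ is described by Martin's theory. By results of Brawn \cite{Brawn} for the slab and of Aikawa \cite{Aik86} for Lipschitz cross-sections, its elements are exactly the functions
\begin{equation}\label{linear}
u(x,y)=f(y)\int_\Sph e^{\lambda\theta\cdot x}\dd\mu(\theta),
\end{equation}
where $(\lambda^2,f)$ is the principal Dirichlet eigenpair of $\omega$, and $\mu$ is a uniquely determined nonzero finite positive measure. See \cite{Aik87} for Phragm\'en--Lindel\"of theorems in layers, and \cite{IP,Murata} for other linear operators and domains.

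For $p\neq2$, the Martin boundary problem was studied by Lewis and Nystr\"om \cite{LN}. In convex and in $C^1$ domains they proved that the minimal positive $p$-harmonic function attached to a boundary point is unique up to a constant. See \cite{ALV} for boundaries of higher codimension. Such results concern one boundary point at a time. The other half of Martin's theory, the description of \emph{all} positive solutions by measures, rests on superposition, which is lost when $p\ne2$. Growth estimates for $p$-harmonic functions are available in cylindrical domains \cite{MRV}, near flat sets \cite{Lund}, and in sectors \cite{LS}. To our knowledge, however, neither the cone $\cP$ nor its minimal elements have been determined for any $p\neq2$, even for a slab in $\R^3$.

Our aim is to solve this problem for every $p$ and every layer as above. The cone $\cP$ contains separable solutions $e^{\lambda\theta\cdot x}f(y)$, $\theta\in\Sph$, where $\lambda>0$ and $f$ now depend on $p$. We show that there is an exponent $q=q(p,\omega)>0$ such that for every $u\in\cP$ the weak limit
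\begin{equation}\label{trace}
\mu_u\triangleq\lim_{r\to\infty}\Big(\frac{q\lambda r}{2\pi}\Big)^{\frac{k-1}{2}}\bigg(\frac{u(r\theta,y)}{e^{\lambda r}f(y)}\bigg)^{q}\dd\theta
\end{equation}
exists and is independent of $y\in\omega$. Our main result (Theorem~\ref{main}) states that $u\mapsto\mu_u$ is a bijection from $\cP$ onto the nonzero finite positive measures on $\Sph$, that $u_1\leq u_2$ if and only if $\mu_{u_1}\leq\mu_{u_2}$, and that
\begin{equation}\label{twosided}
u(x,y)\asymp f(y)\bigg(\int_\Sph e^{q\lambda\theta\cdot x}\dd\mu_u(\theta)\bigg)^{1/q}\qquad\text{in }\Omega,
\end{equation}
with constants independent of $u$. This is the nonlinear counterpart of \eqref{linear}. For the slab of unit width,
$$\lambda=\frac{\pi p}{2(p-1)},\qquad q=\frac{2p(p-1)}{p+2}.$$
It follows that the minimal elements of $\cP$ are the separable solutions, and that the exact Phragm\'en--Lindel\"of growth rate in $\Omega$ is $r^{-(k-1)/(2q)}e^{\lambda r}$.

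Several ideas in the proof come from earlier work. Solutions of nonlinear equations were constructed from measures by Hamel and Nadirashvili \cite{HN} for the Fisher--KPP equation. Monneau, Roquejoffre, and Roussier-Michon \cite{MRR} did so for forced mean curvature motion, using logarithms of Laplace transforms of measures on a sphere. We use Alexandrov's reflection and the sliding method (see \cite{BN}), and comparison with powers of a separable solution, in the spirit of Tolksdorf \cite{Tolk}. Our treatment of equality in the gradient estimate parallels that of Dutta and Thizy \cite{DT} for eigenfunctions of $\Delta_p$ in $\R^n$. Strong comparison is applied only at points where the gradient does not vanish.

Section~\ref{sec2} collects local estimates and defines $\lambda$, $f$, and $q$. In Section~\ref{sec3}, we average a solution over the cross-section and derive an approximate equation for the average. Section~\ref{sec4} shows that at distant points where a solution is nearly as large as possible, it is close to a separable solution, with a power rate. This rate makes the errors in the averaged equation integrable, which gives the trace in Section~\ref{sec5}. The representation theorem is proved in Section~\ref{sec6}, and its consequences in Section~\ref{sec7}.

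\section{The $p$-Laplacian in a layer}\label{sec2}
This section recalls the local theory, constructs the separable solutions, and introduces the exponent $q$.

Balls $B_r(x)$ are taken in $\R^k$, and $\Omega_r(x)\triangleq B_r(x)\times\omega$. The center is omitted when it is $0$. For $h\in\R^k$ we write $z+h=(x+h,y)$. We put $d(y)\triangleq\operatorname{dist}(y,\partial\omega)$ and fix $y_*\in\omega$. The letters $c,C$ denote positive constants depending only on $p,k,\omega$, and $g_1\asymp g_2$ means $cg_2\leq g_1\leq Cg_2$.

\subsection{Local estimates}
We use the weak comparison principle, Harnack's inequality, and the solvability of the Dirichlet problem with continuous data in bounded Lipschitz domains \cite{HKM}. The next theorem combines the boundary Harnack principle in $C^{1,1}$ domains \cite{AKSZ} with $C^{1,\alpha}$ regularity up to the boundary \cite{Lieberman}.

\begin{theorem}[\cite{AKSZ,Lieberman}]\label{local}
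There is $\alpha\in(0,1)$ with the following property. If $u\geq0$ is $p$-harmonic in $\Omega_2(x_0)$ and vanishes continuously on $B_2(x_0)\times\partial\omega$, then
$$u\asymp u(x_0,y_*)\,d\quad\text{in }\Omega_1(x_0),\qquad \|u\|_{C^{1,\alpha}(\overline{\Omega_1(x_0)})}\leq Cu(x_0,y_*).$$
\end{theorem}

In particular, for $u\in\cP$ we have $|\nabla u(x,y)|\geq cu(x,y_*)$ when $d(y)\leq c$. By Schauder theory, $u$ is smooth near every point of $\bar\Omega$ where $\nabla u\neq0$, with uniform estimates near $\partial\Omega$. So the quotient of two elements of $\cP$ extends to a positive $C^1$ function on $\bar\Omega$, and $\nabla_xu/u$ is continuous on $\bar\Omega$.

Moreover, a sequence in $\cP$ for which $u_j(0,y_*)$ stays in a compact subset of $(0,\infty)$ has a subsequence converging to some $u\in\cP$. Along it, $u_j/u\to1$ in $C^1_\loc(\bar\Omega)$, and the convergence is in $C^\infty_\loc(\bar\Omega)$ if $u$ has no critical points. We refer to this as \emph{compactness}.

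\begin{remark}\label{linrem}
Let $\cA(P)\triangleq|P|^{p-2}P$. Where $\nabla u\neq0$, both $u$ and $\partial_\nu u$, $\nu\in\Sph$, solve $\dive(\cA'(\nabla u)\nabla\zeta)=0$. The difference of two solutions solves a similar equation wherever the segment between their gradients avoids $0$. All these functions vanish on $\partial\Omega$.

The strong maximum principle, Hopf's lemma, and Schauder estimates \cite{GT} therefore apply to them. For nonnegative $\zeta$, so does the linear boundary Harnack estimate $\zeta\asymp\zeta(x_0,y_*)d$ in $\Omega_1(x_0)$. The constants are uniform when the solutions involved are $C^\infty$-close on $\Omega_2(x_0)$ to a fixed solution without critical points.
\end{remark}

\begin{lemma}\label{touch}
Let $u,\tilde u\in\cP$.
\begin{enumerate}
\item[$(1)$] If $\tilde u\leq u$, and $\tilde u/u=1$ at a point $z_0\in\bar\Omega$, then $\nabla\tilde u(z_0)=\nabla u(z_0)$. If this vector is nonzero, then $\tilde u=u$ near $z_0$.
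\item[$(2)$] If $\partial_\nu u/u$ attains a nonzero maximum on $\bar\Omega$, then it is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the nonnegative function $u-\tilde u$ vanishes at $z_0$ together with its gradient. Apply the strong maximum principle if $z_0\in\Omega$, and Hopf's lemma if $z_0\in\partial\Omega$. In (2), let $m$ be the maximum. We have $\nabla u\ne0$ wherever it is attained. The same argument, applied to $mu-\partial_\nu u$, shows that the set of maximum points is open in $\bar\Omega$. It is also closed.
\end{proof}

\subsection{Barriers}
For a smooth function $U$ with $\nabla U\neq0$ we have $\Delta_pe^U=e^{(p-1)U}|\nabla U|^{p-2}F[U]$, where $F[U]\triangleq F(\nabla U,D^2U)$ and
$$F(P,X)\triangleq\mathsf a(P):X+(p-1)|P|^2,\qquad \mathsf a(P)\triangleq I+(p-2)\frac{P\otimes P}{|P|^2}.$$
We record that
\begin{gather}
F[tU]=tF[U]+(p-1)t(t-1)|\nabla U|^2\qquad(t>0),\label{power}\\
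\partial_PF(P,X)=2(p-2)\Big(\frac{XP}{|P|^2}-\frac{(XP\cdot P)P}{|P|^4}\Big)+2(p-1)P.\label{dF}
\end{gather}
The following lemma lets us use supersolutions that are defined only for large $|x|$.

\begin{lemma}\label{barrier}
There is $L=L(p,k,\omega)$ with the following property. Let $r>0$ and $R\geq r+L$. Let $0\le u\in C(\bar\Omega_R)$ be $p$-harmonic in $\Omega_R$ and vanish on $B_R\times\partial\omega$. Then
\begin{equation}\label{growth}
2\sup_{\Omega_r}u\leq\sup_{\Omega_{r+L}}u.
\end{equation}
Suppose in addition that $\Psi\geq0$ is continuous on $\{r\leq|x|\leq R\}\times\bar\omega$, is $p$-superharmonic in the interior, and satisfies $u\leq\Psi$ for $|x|=R$. Then
$$\sup_{\Omega_r}u\leq\max_{r\leq|x|\leq r+L}\Psi.$$
\end{lemma}
\begin{proof}
Let $B_2(x_0)\subset B_R$ and $m=\sup_{\Omega_2(x_0)}u$. By Theorem~\ref{local}, $u(x_0,y)\leq m/2$ when $d(y)\leq c$. Harnack's inequality for $m-u$ then gives $u(x_0,\cdot)\leq(1-c)m$ in $\omega$. Iteration yields \eqref{growth}.

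Now put $\Lambda=\sup_{\Omega_r}u$. By comparison, $u\leq\Lambda+\Psi$ for $r\leq|x|\leq R$. Hence \eqref{growth} gives $2\Lambda\leq\Lambda+\max_{r\leq|x|\leq r+L}\Psi$.
\end{proof}

\subsection{Separable solutions}
\begin{proposition}\label{separable}
There exist $\lambda>0$ and $f\in C^\infty(\bar\omega)$, with $f\asymp d$ and $\max f=1$, such that
$$u_\nu(x,y)\triangleq e^{\lambda\nu\cdot x}f(y)$$
belongs to $\cP$ for all $\nu\in\Sph$. The pair $(\lambda,f)$ is unique, and every $u\in\cP$ satisfies $|\nabla_xu|\leq\lambda u$.
\end{proposition}
\begin{proof}
Solve the Dirichlet problem in $\Omega_R$ with data $d$, normalize at $(0,y_*)$, and let $R\to\infty$ along a sequence. By Theorem~\ref{local}, this produces an element of $\cP$.

Let $\lambda$ be the supremum of $|\nabla_xu|/u$ over $u\in\cP$ and over $\bar\Omega$. By translation invariance and compactness, it is finite and attained, say $\partial_\nu u/u=\lambda$ at some point. By \eqref{growth}, $\lambda>0$. Lemma~\ref{touch}(2) gives $\partial_\nu u\equiv\lambda u$, so $\nabla_xu\equiv\lambda u\nu$ and $u=e^{\lambda\nu\cdot x}f(y)$. This function has no critical points, so $f$ is smooth. Rotations in $x$ give all directions $\nu$.

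Suppose that $e^{\tilde\lambda\nu\cdot x}\tilde f(y)\in\cP$ with $\tilde\lambda>0$. Then $t=\tilde\lambda/\lambda\leq1$. If $t<1$, then $\tilde f/f^t$ attains its maximum in $\omega$. So a multiple of $u_\nu^t$ touches $e^{\tilde\lambda\nu\cdot x}\tilde f$ from above at an interior point. This is impossible, since $u_\nu^t$ is a strict supersolution by \eqref{power}. Thus $t=1$, and Lemma~\ref{touch}(1) shows that $\tilde f/f$ is constant.
\end{proof}

Replacing $\omega$ by $\lambda\omega$, we may assume that $\lambda=1$. \emph{We do so from now on, except in the statements of Theorem~\ref{main} and Section~\ref{sec7}.}

\subsection{The exponent $q$}
Put $N\triangleq f^2+|\nabla f|^2\asymp1$ and $b\triangleq N^{(p-2)/2}$. For $W=W(x,y)$, the expression
$$\mathcal N(W)\triangleq e^{-(p-1)x_1}\Delta_p\big(e^{x_1}(f+W)\big)$$
is a smooth function of $(y,W,\nabla W,D^2W)$ when $W$ and $\nabla W$ are small, and $\mathcal N(0)=0$. For $2\leq j\leq k$, the $j$th row of $\cA'(\nabla u_{\be_1})$ is $e^{(p-2)x_1}b\,\be_j$. Hence the linearization has the form
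\begin{equation}\label{linN}
\mathcal N'(0)W=\cM W+b\Delta_xW+\mathcal R(\partial_1W).
\end{equation}
Here $\cM$ is a second-order uniformly elliptic operator in $y$, and $\mathcal R$ is an operator of order one. Their coefficients depend only on $y$ and belong to $C^\infty(\bar\omega)$.

By homogeneity, $\cM f=0$. Since $f>0$, zero is the principal Dirichlet eigenvalue of $\cM$. By the Krein--Rutman theorem it is simple, and there is a unique $g\in C^\infty(\bar\omega)$ with
$$\cM^*g=0,\qquad g\asymp d,\qquad\int_\omega bfg\dd y=1.$$

\begin{definition}\label{defq}
The \emph{exponent} of the layer is
$$q\triangleq\frac{p-1}{2}\int_\omega N^{p/2}\,\frac gf\dd y>0.$$
\end{definition}

\section{Properties of positive solutions}\label{sec3}
Here we reduce the study of $u\in\cP$ to that of a function on $\R^k$. Define
$$a(x)\triangleq\int_\omega bg\,u(x,y)\dd y,\qquad\psi\triangleq\log a,\qquad v\triangleq\log\frac uf,\qquad w\triangleq\frac ua-f.$$
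The vector $\nabla\psi(x)$ is the mean of $\nabla_xv(x,\cdot)$ with respect to the probability measure $a^{-1}bgu\dd y$. By Theorem~\ref{local} and Proposition~\ref{separable},
\begin{equation}\label{basic}
|v-\psi|\leq C,\qquad|\nabla_xv|\leq1,\qquad|\nabla\psi|\leq1.
\end{equation}
The deviation of $u$ from a separable solution is measured by
$$V\triangleq1-|\nabla\psi|,\qquad\eps(x)\triangleq V(x)+\max_{y\in\bar\omega}\big(|w|+|\nabla w|\big)(x,y)\leq C.$$
The set $\cP_1\triangleq\{u\in\cP:a(0)=1\}$ is compact.

\subsection{A sliding lemma}
The support function of a compact convex set $K\subset\R^k$ is denoted by $\mathfrak h_K$.

\begin{lemma}\label{sliding}
Let $u\in\cP$ and $A>0$. If
$$\psi(x+h)-\psi(x)\leq\mathfrak h_K(h)+A\log(2+|h|)\qquad\text{for all }x,h\in\R^k,$$
then $\nabla_xv\in K$ on $\bar\Omega$.
\end{lemma}
\begin{proof}
Let $K'=K+\bar B_\eta$, where $\eta>0$ and $0\notin\partial K'$. This excludes at most one value of $\eta$. It suffices to show that
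$$m\triangleq\sup_{z,h}\big(v(z+h)-v(z)-\mathfrak h_{K'}(h)\big)\leq0.$$
Suppose that $m>0$. Along a maximizing sequence, $h$ is bounded. Passing to a limit of normalized translates of $u$, which preserves the hypothesis, we may assume that $m$ is attained at some $(z_0,h_0)$. Clearly $h_0\neq0$.

If $(z,h_0)$ is any maximum point, then $\nabla_xv(z+h_0)$ is a subgradient of $\mathfrak h_{K'}$ at $h_0$. It therefore lies on $\partial K'$ and is nonzero. By Lemma~\ref{touch}(1), the set of such $z$ is open, so it is all of $\bar\Omega$. Hence $v(z+jh_0)-v(z)\geq\mathfrak h_K(jh_0)+jm$ for all $j\in\mathbb N$, contrary to the hypothesis.
\end{proof}

\subsection{Convexity up to a logarithm}
\begin{lemma}\label{logconvex}
For $u\in\cP$, $x_0,h\in\R^k$, and $R>0$,
\begin{gather}
\max_{|x-x_0|=R}\psi(x)\geq\psi(x_0)+R-C\log(2+R),\label{loggrowth}\\
2\psi(x_0)\leq\psi(x_0+h)+\psi(x_0-h)+C\log(2+|h|).\label{midpoint}
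\end{gather}
\end{lemma}
\begin{proof}
We may assume that $x_0=0$ and $\psi(0)=0$, and in \eqref{loggrowth} that $R\geq1+L$. Put $r=|x|$, $s=e^rf(y)$, and $\Gamma(s)=\int_0^s(\log(2+t))^{-A}\dd t$. Since $\Delta_ps=(k-1)|\nabla s|^{p-2}s/r$,
$$\Delta_p\Gamma(s)=\Gamma'(s)^{p-1}|\nabla s|^{p-2}\bigg(\frac{(k-1)s}{r}-\frac{(p-1)Ae^{2r}N}{(2+s)\log(2+s)}\bigg).$$
For $r\geq1$ we have $2+s\leq2e^r$ and $\log(2+s)\leq2r$. So $\Gamma(s)$ is a supersolution there if $A=A(p,k,\omega)$ is large, and $\Gamma(s)\geq(2r)^{-A}s$.

Let $m=\max_{|x|=R}\psi$. Then $u\leq Ce^{m-R}(2R)^A\Gamma(s)$ for $|x|=R$. Lemma~\ref{barrier}, with inner radius $1$, gives $e^{m-R}(2R)^A\geq c$. This is \eqref{loggrowth}.

Now take $R=1+|h|^2$, and let $R\nu$ be a maximum point in \eqref{loggrowth}. Since
\begin{equation}\label{cone}
|R\nu+h|\leq R+\nu\cdot h+\frac{|h|^2}{2R},
\end{equation}
we get $\psi(\pm h)\geq\psi(R\nu)-|R\nu\mp h|\geq\pm\nu\cdot h-C\log(2+|h|)$. Adding the two inequalities gives \eqref{midpoint}.
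\end{proof}

\subsection{Dependence on the cross-sectional variable}
\begin{lemma}\label{cross}
For every $u\in\cP$ and $x\in\R^k$,
$$\eps(x)\leq C\int_{\R^k}e^{-c|x-\tilde x|}\,V(\tilde x)\dd\tilde x.$$
\end{lemma}
\begin{proof}
Consider first a sequence $u_j\in\cP_1$ with $V_j(0)\to0$. Rotate so that $\nabla\psi_j(0)$ is a positive multiple of $\be_1$, and put $\delta_j=1-\partial_1v_j\geq0$. Then $V_j(0)$ is a mean of $\delta_j(0,\cdot)$. By compactness, Lemma~\ref{touch}(2), and Proposition~\ref{separable}, we have $u_j\to u_{\be_1}$ in $C^\infty_\loc(\bar\Omega)$. The linear Harnack estimate for $\delta_ju_j=u_j-\partial_1u_j$ gives, for each fixed $R$ and all large $j$,
\begin{equation}\label{harnackdelta}
\sup_{B_R}V_j\leq\sup_{\Omega_R}\delta_j\leq C_RV_j(0).
\end{equation}
Arguing by contradiction, we deduce that for all $u\in\cP$,
\begin{equation}\label{harnackV}
V(x)\leq CV(\tilde x)\qquad\text{if }|x-\tilde x|\leq1.
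\end{equation}

We claim that there is $R_1=R_1(p,k,\omega)$ such that
\begin{equation}\label{contraction}
\eps(x)\leq\tfrac12\sup_{B_{R_1}(x)}\eps+R_1V(x)\qquad\text{for all }u\in\cP,\ x\in\R^k.
\end{equation}
Iterating \eqref{contraction} and using \eqref{harnackV} gives $\eps(x)\leq C\sum_{i\geq0}2^{-i}\int_{B_{iR_1+1}(x)}V$, which proves the lemma.

If the claim fails, there are $u_j\in\cP_1$ with
$$t_j\triangleq\eps_j(0)>\tfrac12\sup_{B_j}\eps_j+jV_j(0).$$
Then $V_j(0)=o(t_j)$, so the first paragraph applies and $t_j\to0$. By \eqref{harnackdelta}, locally uniformly,
$$\delta_j=o(t_j),\qquad|\nabla\psi_j-\be_1|^2\leq2(1-\partial_1\psi_j)=o(t_j).$$
Thus $\alpha_j\triangleq e^{-x_1}a_j=1+o(\sqrt{t_j})$ in $C^1_\loc$, and
$$W_j\triangleq e^{-x_1}u_j-f=(\alpha_j-1)f+\alpha_jw_j=o(\sqrt{t_j}),\qquad\partial_1W_j=-e^{-x_1}\delta_ju_j=o(t_j).$$
By Schauder estimates for $u_j-u_{\be_1}$ and $\delta_ju_j$, the last two bounds hold in $C^3_\loc(\bar\Omega)$. Since $\mathcal N(W_j)=0$, Taylor's formula and \eqref{linN} give
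$$(b^{-1}\cM+\Delta_x)W_j=o(t_j)\qquad\text{in }C^1_\loc(\bar\Omega).$$

Let $\Pi W\triangleq f\int_\omega bgW\dd y$. On functions vanishing on $\partial\Omega$, this projection commutes with $b^{-1}\cM+\Delta_x$, because $\cM f=0$ and $\cM^*g=0$. Put
$$Z_j\triangleq(W_j-\Pi W_j)/t_j=\alpha_jw_j/t_j.$$
By Schauder estimates, a subsequence converges in $C^2_\loc(\bar\Omega)$ to a function $Z$ with
$$(b^{-1}\cM+\Delta_x)Z=0,\qquad Z|_{\partial\Omega}=0,\qquad|Z|\leq2,\qquad\Pi Z=0,$$
and $\max_y(|Z|+|\nabla Z|)(0,y)=1$.

All derivatives of $Z$ are bounded, so $m=\sup\partial_\nu Z/f$ is finite for each $\nu\in\Sph$. Suppose that $m>0$. After passing to a limit of translates, the supremum is attained in $\bar\Omega$. The strong maximum principle or Hopf's lemma then gives $\partial_\nu Z\equiv mf$, which contradicts $|Z|\leq2$. Hence $Z$ is independent of $x$. Then $\cM Z=0$, so $Z$ is a multiple of $f$, and $Z=\Pi Z=0$. This contradiction proves \eqref{contraction}.
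\end{proof}

\subsection{The averaged equation}
The next lemma says that $\psi$ approximately solves $\Delta\psi+q(|\nabla\psi|^2-1)=0$. In terms of $a^q$, this is the linear equation $\Delta a^q=q^2a^q$.

\begin{lemma}\label{averaged}
For every $u\in\cP$ there are $\ell\in C^1(\R^k)$ and a continuous vector field $J$ on $\R^k$, with continuous distributional divergence, such that
$$|J-\nabla\psi|+|\ell|+|\nabla\ell|\leq C\eps,\qquad\big|\dive J+q(|\nabla\psi|^2-1)+\nabla\psi\cdot\nabla\ell\big|\leq C\eps^2.$$
\end{lemma}
\begin{proof}
Write $\xi=\nabla\psi$, $\zeta=\nabla_xw$, and $\cA=(\cA_x,\cA_y)$. Then $\nabla u=aP$, where
$$P=\big((f+w)\xi+\zeta,\ \nabla f+\nabla_yw\big).$$
Testing $\Delta_pu=0$ with $g(y)\varphi(x)$, $\varphi\in C^1_c(\R^k)$, we obtain $\dive J+I=0$, where
$$J\triangleq\int_\omega g\cA_x(P)\dd y,\qquad I\triangleq(p-1)\xi\cdot J-\int_\omega\cA_y(P)\cdot\nabla g\dd y.$$

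Fix $x$ with $\eps(x)$ small, and let $\nu=\xi/|\xi|$. Then $P=(f\nu,\nabla f)+O(\eps)$, and $\cA$ is smooth near $(f\nu,\nabla f)$. Hence $J=\nu\int_\omega bfg\dd y+O(\eps)=\xi+O(\eps)$.

We regard $I$ as a functional $I(\xi,w,\zeta)$ of a vector and two functions of $y$, and expand it at $(\nu,0,0)$. For smooth $w=w(y)$ vanishing on $\partial\omega$, integration by parts gives
\begin{equation}\label{Iformula}
I(t\nu,w,0)=\int_\omega g\,e^{-(p-1)tx_1}\Delta_p\big(e^{tx_1}(f+w)\big)\dd y.
\end{equation}
So $I(\nu,0,0)=0$, and the derivative in $w$ is $\int_\omega g\cM w\dd y=0$. By density, this derivative vanishes on all $C^1$ functions that are zero on $\partial\omega$.

To find the derivative in $t$, put $\varrho_t=e^{-(p-1)tx_1}\Delta_p(e^{tx_1}f)$. By \eqref{power},
$$e^{-(p-1)tx_1}\Delta_p(e^{tx_1}f^t)=(p-1)(t-1)t^{p-1}f^{(t-1)(p-1)-1}N^{p/2}.$$
Differentiating at $t=1$, we get $\partial_t\varrho_t|_{t=1}+\cM(f\log f)=(p-1)N^{p/2}/f$. Green's formula on $\{d>\eta\}$ has boundary terms $O(\eta|\log\eta|)$, and it shows that $\int_\omega g\cM(f\log f)\dd y=0$. Hence the derivative of \eqref{Iformula} in $t$ equals $2q$.

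Finally, the derivative in $\zeta$ is $\int_\omega\chi\,\nu\cdot\zeta\dd y$, where
$$\chi=(p-1)bg\Big(1+(p-2)\frac{f^2}{N}\Big)-(p-2)\frac{bf}{N}\nabla f\cdot\nabla g$$
does not depend on $\nu$. Define $\ell(x)\triangleq\int_\omega\chi w\dd y$ on all of $\R^k$. Then $|\ell|+|\nabla\ell|\leq C\eps$, and
$$I=2q(|\xi|-1)+\nu\cdot\nabla\ell+O(\eps^2)=q(|\xi|^2-1)+\xi\cdot\nabla\ell+O(\eps^2).$$
Where $\eps(x)\geq c$, the asserted estimates hold because all the terms are bounded.
\end{proof}

\section{Flat solutions}\label{sec4}
By \eqref{basic}, every $u\in\cP_1$ satisfies $\psi(x)\leq|x|$. We show that near points of approximate equality, $\psi$ is affine up to a logarithmic error. We then improve this to a power estimate for the gradient.

\subsection{Dominant points}
\begin{definition}
Let $u\in\cP_1$. A point $x$ with $|x|\geq100$ is \emph{dominant} if $\psi(x)\geq|x|-|x|^{1/4}$.
\end{definition}

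\begin{lemma}\label{dominant}
There is $C_0=C_0(p,k,\omega)$ with the following property. If $x=r\nu$, $\nu\in\Sph$, is dominant, then
\begin{equation}\label{flat}
|\psi(x'')-\psi(x')-\nu\cdot(x''-x')|\leq C_0\log(2+|x''-x'|)
\end{equation}
for all $x',x''\in B_{r^{1/4}}(x)$.
\end{lemma}
\begin{proof}
Let $\nu'=x'/|x'|$ and $D(\rho)=\psi(x'-\rho\nu')+\rho-\psi(x')$. This function is nondecreasing, and $D(|x'|)=|x'|-\psi(x')\leq3r^{1/4}$. By \eqref{midpoint},
$$2D(\rho)\leq D(2\rho)+C\log(2+\rho).$$
Iterating up to the largest $j$ with $2^j\rho\leq|x'|$, we obtain
$$D(\rho)\leq12\rho r^{-3/4}+C\log(2+\rho)\qquad(1\leq\rho\leq r/2).$$
Take $h=x''-x'$ and $\rho=1+|h|^2\leq5r^{1/2}\leq r/2$. By \eqref{cone},
$$\psi(x'')\leq\psi(x'-\rho\nu')+|\rho\nu'+h|\leq\psi(x')+\nu'\cdot h+D(\rho)+\tfrac12.$$
Since $|\nu'-\nu||h|\leq C$, this is one half of \eqref{flat}. Interchanging $x'$ and $x''$ gives the other.
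\end{proof}

\subsection{A gradient estimate}
We call $u\in\cP$ \emph{flat in the direction $\nu$} on a ball if \eqref{flat} holds for all $x',x''$ in that ball.

\begin{proposition}\label{flatness}
There is $\gamma_0=\gamma_0(p,k,\omega)>0$ such that if $u$ is flat in the direction $\nu$ on $B_R(x_0)$, then
$$|\nabla_xv(x_0,y)-\nu|\leq CR^{-\gamma_0}\qquad\text{for all }y\in\bar\omega.$$
\end{proposition}
\begin{proof}
We may assume that $x_0=0$, $a(0)=1$, $\nu=\be_1$, and that $R$ is large. Write $x=(x_1,x^\perp)$, and let $\nabla^\perp$ be the gradient in $x^\perp$. Put $\delta=1-\partial_1v\geq0$ and $U=\log u$.

\medskip\noindent\emph{Step 1: qualitative closeness.}
Let $R\to\infty$ and $x\in B_{R/2}$. Every limit of the functions $u(\cdot+x)/a(x)$ is flat on $\R^k$. By Lemma~\ref{sliding} with $K=\{\be_1\}$, it equals $u_{\be_1}$. So, given $\sigma_0>0$, for all sufficiently large $R$ we have
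$$\partial_1v\geq\tfrac12,\qquad|\nabla^\perp v|\leq\sigma_0,\qquad|\nabla v|+|D^2v|\leq C\qquad\text{in }\Omega_{R/2}.$$
By Remark~\ref{linrem}, applied to $\nabla^\perp u$ and to $\delta u$, we also have for $x\in B_{R/2}$
\begin{equation}\label{linest}
|\nabla\nabla^\perp v(x,y)|\leq C\sup_{\Omega_1(x)}|\nabla^\perp v|,\qquad\sup_{\Omega_1(x)}\delta\leq C\inf_{\Omega_1(x)}\delta.
\end{equation}
The constants $C$ do not depend on $\sigma_0$, which is fixed in the next step.

\medskip\noindent\emph{Step 2: the transversal derivatives.}
We claim that there are $\sigma_0>0$ and $A\geq1$ such that, for $0<\sigma\leq\sigma_0$ and $\rho\leq R/2$,
\begin{equation}\label{halving}
|\nabla^\perp v|\leq\sigma\ \text{ in }\Omega_\rho\quad\Longrightarrow\quad|\nabla^\perp v|\leq\sigma/2\ \text{ in }\Omega_{\rho-\sigma^{-A}}.
\end{equation}
Fix $\bar x\in B_{\rho-\sigma^{-A}}$ and $\tau\in\Sph$ orthogonal to $\be_1$, and put
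$$\bn=\frac\sigma8\be_1+\Big(1-\frac{\sigma^2}{64}\Big)^{1/2}\tau.$$
Let $(s,t_1,\dots,t_{k-1})$ be orthonormal coordinates in $\R^k$ centered at $\bar x$, with $s=(x-\bar x)\cdot\bn$. An asterisk denotes composition with the reflection $s\mapsto-s$.

For large constants $C_1$ and $\Lambda$, define $S$, $\kappa$, and $T$ by
$$S=\frac{C_1}{\sigma}\log\frac1\sigma,\qquad\kappa=\sigma^{3+\Lambda C_1},\qquad\cosh(\kappa T)=\frac{4S}{\sigma},$$
and let $Q=\{0<s<S,\ |t_j|<T\text{ for all }j\}$. If $A$ is large in terms of $C_1$ and $\Lambda$, then $\bar Q$ and its reflection lie in $B_{\rho-1}$.

For $0<\eta<1/2$, put $G=(1-\eta)U-U^*$. By \eqref{power}, $F[(1-\eta)U]\leq0=F[U^*]$. Hence
$$\cL G\triangleq\mathsf a(\nabla U):D^2G+B\cdot\nabla G\leq0\quad\text{in }Q\times\omega,\qquad B=\int_0^1\partial_PF(P_t,D^2U^*)\dd t,$$
where $P_t=t(1-\eta)\nabla U+(1-t)\nabla U^*$. The first component of $P_t$ is at least $1/4$, and its $y$-component is $(1-t\eta)\nabla f/f+O(1)$. So $|P_t|\geq c/d$, while $|D^2U^*|\leq C/d^2$. By \eqref{dF}, for every $h\in\R^k$,
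\begin{equation}\label{drift}
|B\cdot h|\leq C\big(|\partial_hv|+|\partial_hv^*|+|\nabla\partial_hv^*|\big).
\end{equation}
Thus the $x$-components of $B$ are bounded, and by \eqref{linest}, $|B\cdot\bn|\leq C\sigma$.

Let $\phi(s)=1-e^{-\Lambda\sigma s}$ and $\beta=\sigma\phi(s)\sum_j\cosh(\kappa t_j)$. Then
$$\cL\beta\leq\sigma\sum_j\cosh(\kappa t_j)\,\big[(-c\Lambda\sigma+C\sigma+C\kappa)\phi'+C\kappa\big].$$
On $[0,S]$ we have $\phi'\geq\Lambda\sigma^{1+\Lambda C_1}$. So $\cL\beta<0$ if $\Lambda$ is large and $\sigma_0$ is small.

Next we check that $v-v^*+\beta\geq0$ on $\partial Q\times\omega$.
\begin{itemize}
\item For $s=0$ this function vanishes.
\item For $s=S$, flatness gives $v-v^*\geq\sigma S/4-C_0\log(2+2S)-C$. This is nonnegative if $C_1$ is large.
\item For $|t_j|=T$ we have $v-v^*\geq-2s$ by \eqref{basic}. By concavity, $\phi(s)\geq s\phi(S)/S\geq s/(2S)$, and so $\beta\geq2s$.
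\end{itemize}
The function $G+\beta=v-v^*+\beta-\eta U$ tends to $+\infty$ as $y\to\partial\omega$. It has no interior minimum, because $\cL(G+\beta)<0$. Hence $G+\beta\geq-\eta\sup_{Q\times\omega}U$. Letting $\eta\to0$, we get $v-v^*+\beta\geq0$ in $Q\times\omega$.

Differentiating in $s$ at $\bar x$ yields $2\partial_\bn v(\bar x,y)\geq-(k-1)\Lambda\sigma^2$. Since $\partial_1v\leq1$, it follows that $\partial_\tau v(\bar x,y)\geq-\sigma/2$ if $\sigma_0$ is small. As $\tau$ is arbitrary, \eqref{halving} is proved.

Apply \eqref{halving} with $\sigma=2^{-j}\sigma_0$, $j=0,1,\dots$, starting from $\rho=R/2$, for as long as the total loss of radius is at most $R/4$. We obtain
\begin{equation}\label{transversal}
|\nabla^\perp v|\leq\sigma\triangleq CR^{-1/A}\qquad\text{in }\Omega_{R/4}.
\end{equation}

\noindent\emph{Step 3: the longitudinal derivative.}
Let $\sigma$ be as in \eqref{transversal}, and let
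$$\cL_0\triangleq\mathsf a(\nabla U):D^2+\partial_PF(\nabla U,D^2U)\cdot\nabla.$$
Differentiating $F[U]=0$ gives $\cL_0\delta=0$, and \eqref{power} gives $\cL_0U=(p-1)|\nabla U|^2\geq c$. As in \eqref{drift}, $\cL_0|x^\perp|^2\leq C$ for $|x^\perp|\leq1$. By \eqref{linest}, $|\nabla^\perp\delta|\leq C\sigma$ in $\Omega_{R/4-1}$.

For $0<t\leq\sigma^{-1/2}$, consider
$$G=\delta-C_2\sigma|x^\perp|^2+C_3\sigma U\qquad\text{on }\{|x_1|\leq t,\ |x^\perp|\leq1\}\times\omega.$$
Choose $C_2$ large, then $C_3$ large, and then $R$ large. Then $\cL_0G>0$, and the outward derivative of $G$ on $\{|x^\perp|=1\}$ is at most $C\sigma-2C_2\sigma+C_3\sigma^2<0$. Also, $G\to-\infty$ as $y\to\partial\omega$. So $G$ attains its maximum where $x_1=\pm t$. Using $U\leq t+C$ and \eqref{linest}, we find
$$\delta(0,y_*)\leq C\big(\delta(t\be_1,y_*)+\delta(-t\be_1,y_*)\big)+C\sigma(1+t).$$
By flatness, $\int_{-t_0}^{t_0}\delta(t\be_1,y_*)\dd t\leq C\log(2+t_0)$ for $t_0=\sigma^{-1/2}$. Averaging the previous inequality over $t\in(0,t_0)$ gives $\delta(0,y_*)\leq C\sigma^{1/3}$. The proposition now follows from \eqref{linest} and $|\nabla_xv-\be_1|^2\leq2\delta$.
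\end{proof}

\section{The trace at infinity}\label{sec5}
We now combine the averaged equation with the gradient estimate to produce an almost conserved flux. Its limit is the trace. Weak convergence of measures means convergence against $C(\Sph)$.

\begin{theorem}\label{tracethm}
For every $u\in\cP$, the weak limit $\mu_u$ in \eqref{trace} exists, is independent of $y\in\omega$, and is a nonzero finite positive measure. Moreover:
\begin{enumerate}
\item[$(1)$] the map $u\mapsto\mu_u$ is continuous, and $u_1\leq u_2$ implies $\mu_{u_1}\leq\mu_{u_2}$;
\item[$(2)$] the trace of $tu(\cdot+h)$ is $t^qe^{q\theta\cdot h}\mu_u$ for $t>0$ and $h\in\R^k$, and the trace of $u_\nu$ is the Dirac measure $\delta_\nu$;
\item[$(3)$] the estimate \eqref{twosided} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
By homogeneity we may take $u\in\cP_1$. Write $x=r\theta$ and $\xi=\nabla\psi$, and put
$$H\triangleq r^{-\frac{k-1}2}e^{q(\psi-r)},\qquad\mu^r(\varphi)\triangleq\int_{\partial B_r}\varphi(\theta)H\dd S,\qquad m(r)\triangleq\mu^r(1).$$
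Since $\psi(r\theta)-r$ is nonincreasing in $r$, we have $m(r)\leq Cr^{(k-1)/2}$, and $m(r')\leq Cm(r)$ for $r\leq r'\leq4r$.

\medskip\noindent\emph{Step 1: the flux.}
Let $J$ and $\ell$ be as in Lemma~\ref{averaged}, and set $Y\triangleq J+(1+\ell)\theta=\xi+\theta+O(\eps)$. Since $\nabla\log H=q(\xi-\theta)-(k-1)\theta/(2r)$,
$$\frac{\dive(HY)}{H}=\dive J+\theta\cdot\nabla\ell+q(\xi-\theta)\cdot Y+\frac{k-1}{2r}\,(2+2\ell-\theta\cdot Y).$$
Here
$$(\xi-\theta)\cdot Y=|\xi|^2-1+O(\eps|\xi-\theta|),\qquad\theta\cdot\nabla\ell=\xi\cdot\nabla\ell+O(\eps|\xi-\theta|).$$
Fix $\varphi$ with $\|\varphi\|_{C^1(\Sph)}\leq1$. The gradient of $\varphi(\theta)$ is $O(1/r)$ and is orthogonal to $\theta$. Lemma~\ref{averaged} therefore gives
\begin{equation}\label{flux}
|\dive(\varphi HY)|\leq CH\Big(\eps+\frac1r\Big)\big(\eps+|\xi-\theta|\big),\qquad|\theta\cdot Y-2|\leq C\big(\eps+|\xi-\theta|\big).
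\end{equation}

\noindent\emph{Step 2: the errors.}
Let $r$ be large. At a point that is not dominant, $H\leq e^{-qr^{1/4}}$. Let $x=r\theta$ be dominant, and put $B=B_{r^{1/4}/2}(x)$. By Lemma~\ref{dominant} and Proposition~\ref{flatness}, there is $\gamma\in(0,1/2)$ such that
\begin{equation}\label{good}
|\nabla\psi(\tilde x)-\theta|\leq Cr^{-\gamma}\qquad\text{for }\tilde x\in B.
\end{equation}
Hence $V+|\nabla\log H|\leq Cr^{-\gamma}$ in $B$. Lemma~\ref{cross} then gives $\eps(x)\leq Cr^{-\gamma}$ and, with a smaller $c$,
\begin{equation}\label{Heps}
H(x)\eps(x)\leq C\int_Be^{-c|x-\tilde x|}H(\tilde x)V(\tilde x)\dd\tilde x+Ce^{-cr^{1/4}}.
\end{equation}
Since $V\leq1-\partial_r\psi$, we have $qVe^{q(\psi-r)}\leq-\partial_re^{q(\psi-r)}$. Integration along rays yields
\begin{equation}\label{HV}
\int_{B_{3r}\setminus B_{r/2}}HV\dd x\leq Cm(r/2).
\end{equation}

Apply the divergence theorem to $\varphi HY$ in $B_{r'}\setminus B_r$, where $r\leq r'\leq2r$. At dominant points, the factor $\eps+|\xi-\theta|$ in \eqref{flux} is at most $Cr^{-\gamma}$. By \eqref{Heps} and \eqref{HV}, the integral of $H(\eps+1/r)$ over these points is at most $Cm(r/2)+Ce^{-cr^{1/4}}$. The remaining points contribute at most $Ce^{-cr^{1/4}}$. Thus, for some $r_0=r_0(p,k,\omega)$,
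\begin{equation}\label{cauchy}
|\mu^{r'}(\varphi)-\mu^r(\varphi)|\leq Cr^{-\gamma}m(r/2)+Ce^{-cr^{1/4}}\qquad(r_0\leq r\leq r'\leq2r).
\end{equation}

\noindent\emph{Step 3: the limit.}
Take $\varphi=1$ and $r=2^jr_0$ in \eqref{cauchy}. Since $\prod_j(1+C2^{-j\gamma})<\infty$, we get $m\leq C$. Summing \eqref{cauchy} over dyadic scales shows that $\mu^r$ converges weakly to a finite measure $\mu^\infty$, and
\begin{equation}\label{rate}
|\mu^r(\varphi)-\mu^\infty(\varphi)|\leq Cr^{-\gamma}\qquad\text{uniformly in }u\in\cP_1.
\end{equation}

Suppose that $\mu^\infty=0$. The same summation shows that $\bar m(r)=\sup_{\rho\geq r}m(\rho)$ satisfies
$$\bar m(r)\leq Cr^{-\gamma}\bar m(r/2)+Ce^{-cr^{1/4}}.$$
Then for each $A>0$ and all large $r$ we have $r^A\bar m(r)\leq\frac12(r/2)^A\bar m(r/2)+1$. So $m$ decays faster than every power of $r$. But \eqref{loggrowth} and $|\nabla\psi|\leq1$ give $m(r)\geq cr^{-C}$. Hence $\mu^\infty\neq0$.

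For fixed $y\in\omega$, the ratio $u/(af)=1+w/f$ is bounded, and it tends to $1$ uniformly at dominant points as $r\to\infty$. So the limit in \eqref{trace} exists and equals $(q/2\pi)^{(k-1)/2}\mu^\infty$.

\medskip\noindent\emph{Step 4: properties $(1)$--$(3)$.}
Continuity follows from \eqref{rate}, and monotonicity from \eqref{trace}. For fixed $h$, the difference $\psi(r\theta+h)-\psi(r\theta)$ is bounded, and by \eqref{good} it equals $\theta\cdot h+o(1)$ at dominant points. This gives the translation formula. The trace of $u_\nu$ is computed by Laplace's method.

Finally, $u\mapsto\mu_u(\Sph)$ is positive and continuous on the compact set $\cP_1$. So $a(0)^q\asymp\mu_u(\Sph)$ for all $u\in\cP$. Applying this to $u(\cdot+x)$ and using $u\asymp af$, we obtain \eqref{twosided}.
\end{proof}

\section{Martin representation}\label{sec6}
It remains to show that the trace determines the solution and that every measure occurs.

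\subsection{Comparison principle at infinity}
\begin{theorem}\label{comparison}
If $u_1,u_2\in\cP$ and $\mu_{u_1}\leq\mu_{u_2}$, then $u_1\leq u_2$.
\end{theorem}
\begin{proof}
By \eqref{twosided}, $m=\sup u_1/u_2$ is finite. Suppose that $m>1$. Let $\mathcal C$ be the family of all pairs $(u_1,u_2)\in\cP^2$ such that $\mu_{u_1}\leq\mu_{u_2}$, $u_1\leq mu_2$, and the \emph{contact set} $\{z\in\bar\Omega:u_1/u_2=m\}$ is nonempty.

Take points $(x_j,y_j)$ at which the original ratio tends to $m$. Translate both functions by $x_j$ and divide them by $a_2(x_j)$. By compactness and Theorem~\ref{tracethm}, a subsequence converges to a pair in $\mathcal C$. So $\mathcal C\neq\emptyset$.

For a pair in $\mathcal C$, let $K$ be the convex hull and $E$ the linear span of $\supp\mu_{u_2}$. By \eqref{twosided}, $\psi_i(x+h)-\psi_i(x)\leq\mathfrak h_K(h)+C$. Lemma~\ref{sliding} gives
\begin{equation}\label{inK}
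\nabla_xv_i\in K\qquad(i=1,2).
\end{equation}
If $0\notin K$, then $u_2$ has no critical points, and Lemma~\ref{touch}(1) gives $u_1=mu_2$. Then $\mu_{u_1}=m^q\mu_{u_2}$, which is impossible. Hence $0\in K$ for every pair in $\mathcal C$.

Choose a pair in $\mathcal C$ for which $\dim E\geq1$ is minimal. By \eqref{inK}, the functions $u_i$ are invariant under translations in $E^\perp$, so they are $p$-harmonic in $E\times\omega$. Their contact set in $E\times\bar\omega$ is unbounded. Indeed, otherwise $u_1/u_2\leq m'<m$ on $(E\cap\partial B_R)\times\bar\omega$ for some $R$ enclosing the contact set, and weak comparison gives the same bound inside.

Take contact points $(x_j,y_j)$ with $x_j\in E$, $|x_j|\to\infty$, and $x_j/|x_j|\to\nu\in E$. Translating and normalizing as before, we obtain a new pair $(\tilde u_1,\tilde u_2)\in\mathcal C$ with
$$\mu_{\tilde u_2}=\lim_ja_2(x_j)^{-q}e^{q\theta\cdot x_j}\mu_{u_2}.$$
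For each $\eta>0$ and large $j$, \eqref{twosided} gives $a_2(x_j)\geq e^{|x_j|(\mathfrak h_K(\nu)-\eta)}$. Therefore
$$\supp\mu_{\tilde u_2}\subset\{\theta\in E:\theta\cdot\nu=\mathfrak h_K(\nu)\}.$$
The convex hull of this support contains $0$, so $\mathfrak h_K(\nu)=0$. Its span thus lies in $E\cap\nu^\perp$, contradicting the minimality of $\dim E$.
\end{proof}

\subsection{Solutions with atomic trace}
\begin{lemma}\label{majorant}
For every finite set $\Theta\subset\Sph$ there is $u\in\cP$ with $u\geq u_\nu$ for all $\nu\in\Theta$.
\end{lemma}
\begin{proof}
Enlarging $\Theta$, we may assume that its convex hull contains $B_{1/2}$. For a small $s\in(0,1)$, put
$$W(x)=\frac1s\log\sum_{\nu\in\Theta}e^{s\nu\cdot x},\qquad t(x)=|\nabla W(x)|<1,\qquad U=W+t\log f.$$
Since $W$ is convex and $W\geq|x|/2$, we have $t\geq1/4$ for $|x|\geq r_1\triangleq4W(0)$.

Consider the probability measure on $\Theta$ with weights proportional to $e^{s\nu\cdot x}$. Its mean is $\nabla W$, its covariance matrix is $s^{-1}D^2W$, and its third central moments are the entries of $s^{-2}D^3W$. The covariance matrix has trace $1-t^2$. Consequently,
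$$|D^2W|+|\nabla t|+|D^2t|\leq Cs(1-t)\qquad\text{for }|x|\geq r_1.$$

Fix a point with $|x|\geq r_1$. Let $P=(\nabla W,t\nabla\log f)$ and $X=tD^2\log f$. These are the gradient and the Hessian of $t\log u_\nu$, with $t$ and $\nu=\nabla W/t$ frozen. So by \eqref{power},
$$F(P,X)=-(p-1)t(1-t)\frac N{f^2}\leq-c\,\frac{1-t}{d^2}.$$
Moreover, $|P|\asymp1/d$, $|X|\leq C/d^2$, and
$$|\nabla U-P|+|D^2U-X|\leq Cs(1-t)/d.$$
By \eqref{dF}, $F[U]\leq(Cs-c)(1-t)/d^2\leq0$ if $s$ is small. Thus $\Psi=e^Wf^t$ is a supersolution for $|x|>r_1$. Since $f\leq1$, it dominates $\max_{\nu\in\Theta}u_\nu$ there.

Let $u^R$ solve the Dirichlet problem in $\Omega_R$ with data $\max_{\nu\in\Theta}u_\nu$. Then $u^R\geq u_\nu$ for $\nu\in\Theta$. By Lemma~\ref{barrier}, $u^R(0,y_*)$ stays bounded as $R\to\infty$. By Theorem~\ref{local}, a subsequence converges to the required function.
\end{proof}

\begin{proposition}\label{atomic}
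Let $\nu_1,\dots,\nu_l\in\Sph$ be distinct, and let $c_1,\dots,c_l>0$. Then $\underline u\triangleq\max_ic_iu_{\nu_i}$ has a least majorant $u$ in $\cP$, and $\mu_u=\sum_ic_i^q\delta_{\nu_i}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{majorant}, $\underline u$ has a majorant in $\cP$. The solutions in $\Omega_R$ with data $\underline u$ lie between $\underline u$ and every such majorant, and they increase with $R$. Their limit $u$ is the least majorant.

Let $\nu\in\Sph\setminus\{\nu_1,\dots,\nu_l\}$ and $\kappa=\max_i\nu_i\cdot\nu<1$. The function $e^\kappa u(\cdot-\nu)$ is also a majorant of $\underline u$, so it dominates $u$. Hence $\mu_u\leq e^{q(\kappa-\theta\cdot\nu)}\mu_u$, and $\mu_u$ vanishes near $\nu$. Thus $\mu_u=\sum_im_i\delta_{\nu_i}$, where $m_i\geq c_i^q$ by monotonicity.

Fix $i$. The function $\tilde u=c_im_i^{-1/q}e^tu(\cdot-t\nu_i)$ has trace
$$\sum_jc_i^q\,\frac{m_j}{m_i}\,e^{qt(1-\nu_i\cdot\nu_j)}\delta_{\nu_j}.$$
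For large $t$, this measure dominates $c_j^q\delta_{\nu_j}$ for every $j$. By Theorem~\ref{comparison}, $\tilde u\geq\underline u$, and so $\tilde u\geq u$. Comparing the masses at $\nu_i$ gives $m_i\leq c_i^q$.
\end{proof}

\subsection{The representation theorem}
We return to the original cross-section. Thus $(\lambda,f)$ is given by Proposition~\ref{separable}, and $q$ is given by Definition~\ref{defq} applied to $\lambda\omega$.

\begin{theorem}[Martin representation]\label{main}
Let $1<p<\infty$ and $2\leq k<n$, and let $\omega\subset\R^{n-k}$ be a bounded $C^\infty$ domain. The trace \eqref{trace} is a homeomorphism from $\cP$, with locally uniform convergence, onto the set of nonzero finite positive Borel measures on $\Sph$, with weak convergence. Furthermore:
\begin{enumerate}
\item[$(1)$] $u_1\leq u_2$ if and only if $\mu_{u_1}\leq\mu_{u_2}$;
\item[$(2)$] the trace of $tu(\cdot+h)$ is $t^qe^{q\lambda\theta\cdot h}\mu_u$, and the trace of $e^{\lambda\nu\cdot x}f(y)$ is $\delta_\nu$;
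\item[$(3)$] there is $C=C(p,k,\omega)$ such that for all $u\in\cP$ and $(x,y)\in\Omega$,
$$\frac1C\int_\Sph e^{q\lambda\theta\cdot x}\dd\mu_u(\theta)\leq\bigg(\frac{u(x,y)}{f(y)}\bigg)^q\leq C\int_\Sph e^{q\lambda\theta\cdot x}\dd\mu_u(\theta).$$
\end{enumerate}
\end{theorem}
\begin{proof}
Theorems~\ref{tracethm} and \ref{comparison} give continuity, injectivity, and (1)--(3).

Suppose that $\mu_{u_j}\to\mu\neq0$ weakly. By (3), $u_j(0,y_*)$ stays in a compact subset of $(0,\infty)$. By compactness and continuity, every subsequence has a further subsequence converging to an element of $\cP$ with trace $\mu$. That element is unique, so the whole sequence converges. Hence the inverse map is continuous, and the range is closed in the set of nonzero finite positive measures. By Proposition~\ref{atomic}, the range contains the finitely supported ones, which are dense.
\end{proof}

\section{Minimal solutions and growth at infinity}\label{sec7}
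We conclude with consequences of Theorem~\ref{main} and with the explicit constants for a slab.

\subsection{Minimal solutions}
A function $u\in\cP$ is \emph{minimal} if every $\tilde u\in\cP$ with $\tilde u\leq u$ is a multiple of $u$.

\begin{corollary}\label{minimal}
\begin{enumerate}
\item[$(1)$] The minimal elements of $\cP$ are exactly the positive multiples of $e^{\lambda\nu\cdot x}f(y)$, $\nu\in\Sph$.
\item[$(2)$] Up to a constant factor, $\cP$ contains exactly one function $u_{\rm rad}$ that is radial in $x$. It can be normalized so that, for each $y\in\omega$,
$$u_{\rm rad}(x,y)=(1+o(1))\,|x|^{-\frac{k-1}{2q}}e^{\lambda|x|}f(y)\qquad\text{as }|x|\to\infty.$$
\end{enumerate}
\end{corollary}
\begin{proof}
A nonzero measure dominates only its own multiples exactly when it is a point mass. This gives (1). The trace is injective and commutes with rotations. So $u$ is radial if and only if $\mu_u$ is a multiple of $\dd\theta$. The asymptotics is then \eqref{trace}.
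\end{proof}

\subsection{A sharp Phragm\'en--Lindel\"of theorem}
\begin{corollary}\label{PL}
Let $\phi$ be $p$-subharmonic in $\Omega$, with $\limsup_{z\to z_0}\phi(z)\leq0$ for all $z_0\in\partial\Omega$. If
$$\liminf_{r\to\infty}\ r^{\frac{k-1}{2q}}e^{-\lambda r}\sup_{\partial B_r\times\omega}\phi\leq0,$$
then $\phi\leq0$ in $\Omega$. The function $u_{\rm rad}$ shows that the growth rate is optimal.
\end{corollary}
\begin{proof}
Let $m_r=\sup_{\partial B_r\times\omega}\phi^+$. Let $u$ solve the Dirichlet problem in $\Omega_r$ with data $m_r(|x|-r+1)^+$. Then $\phi\leq u\leq m_r$, and Theorem~\ref{local} gives $u\leq Cm_rf$ for $|x|=r-3$. By Corollary~\ref{minimal}(2), Theorem~\ref{local}, and comparison,
$$\phi\leq Cm_r\,r^{\frac{k-1}{2q}}e^{-\lambda r}u_{\rm rad}\qquad\text{in }\Omega_{r-3}.$$
Let $r\to\infty$ along a sequence realizing the lower limit.
\end{proof}

\subsection{The slab}
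\begin{proposition}
For $\Omega=\R^{n-1}\times(0,1)$, $n\geq3$, we have
$$\lambda=\frac{\pi p}{2(p-1)},\qquad q=\frac{2p(p-1)}{p+2}.$$
In particular, the growth rate in Corollary~\ref{PL} is
$$r^{-\frac{(n-2)(p+2)}{4p(p-1)}}\exp\Big(\frac{\pi p\,r}{2(p-1)}\Big).$$
\end{proposition}
\begin{proof}
We work on the dilated cross-section $(0,\lambda)$. Put $t=f'/f=\tan\vartheta$, and
$$A(t)=(1+t^2)^{\frac{p-2}2}t,\qquad G(t)=(p-1)(1+t^2)^{\frac p2}.$$
The equation $\Delta_p(e^{x_1}f)=0$ reads $A'(t)t'+G(t)=0$, that is,
$$\vartheta'=-\frac{p-1}{\cos^2\vartheta+(p-1)\sin^2\vartheta}.$$
The angle $\vartheta$ decreases from $\pi/2$ to $-\pi/2$. Changing variables, we get
$$\lambda=\int_0^\lambda\dd y=\frac{\pi p}{2(p-1)},\qquad\int_0^\lambda\cos^2\vartheta\dd y=\frac{\pi(p+2)}{8(p-1)}.$$

Linearizing the same equation gives
$$\cM(f\varphi)=f^{p-1}\big((A'(t)\varphi')'+G'(t)\varphi'\big).$$
Let $g_0=fN^{-p/2}$, so that $g_0f^{p-1}=(p-1)/G(t)$. Since $A'(t)t'=-G(t)$,
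$$g_0\,\cM(f\varphi)=(p-1)\Big(\frac{A'(t)}{G(t)}\varphi'\Big)'.$$
Thus $\cM^*g_0=0$. As $g_0$ is positive and vanishes at the endpoints, $g$ is a multiple of $g_0$. Finally, $bfg_0=\cos^2\vartheta$ and $N^{p/2}g_0/f=1$. Hence
$$q=\frac{p-1}{2}\cdot\frac{\lambda}{\int_0^\lambda\cos^2\vartheta\dd y}=\frac{2p(p-1)}{p+2}.\qedhere$$
\end{proof}

\end{document}
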